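# Reflection functors for quiver Hecke algebras: a short proof by rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murata proved that the reflection functors for quiver Hecke algebras are monoidal equivalences satisfying the braid relations, in every symmetrizable type and over every field. We give a short proof. Invertibility, monoidality and the braid relations all follow from one rigidity theorem, which recognises the identity functor from its effect on projectives and on the centre. We quote only the basic theory of Khovanov–Lauda and Rouquier and facts from Lusztig's book.

## 1. Introduction

Let $R(\beta)$ be the quiver Hecke algebras of a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with arbitrary parameters, over an arbitrary field $\Bbbk$. Let $\mathcal C=\bigoplus_\beta\mathcal C(\beta)$ be the category of finitely generated graded modules. It is monoidal under convolution $\circ$, and each object $X$ has a character $\chi(X)$ in the negative half of the quantum group.

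For $J\subset I$, let ${}_J\mathcal C$ consist of the modules killed by the idempotents $e(j,*)$ for all $j\in J$. Let $\mathcal C_J$ consist of those killed by the $e(*,j)$. We prove the main theorem of [Mu].

**Theorem A.**

1. *For each $i\in I$, the reflection functors $S_i:{}_i\mathcal C\to\mathcal C_i$ and $S_i':\mathcal C_i\to{}_i\mathcal C$, defined in §5, are mutually quasi-inverse graded monoidal equivalences. Moreover $\chi(S_iX)=T_i\chi(X)$, where $T_i$ is Lusztig's braid symmetry.*
2. *Let $J=\{i,j\}$ with $a_{ij}a_{ji}=0,1,2,3$, and put $h=2,3,4,6$ respectively. The composites $S_iS_j\cdots$ and $S_jS_i\cdots$, each with $h$ factors, are defined on ${}_J\mathcal C$. They are naturally isomorphic equivalences ${}_J\mathcal C\to\mathcal C_J$.*

### Previous results

Kato constructed reflection functors geometrically for symmetric types in characteristic zero, and established monoidality and the braid relations there [Ka1, Ka2]. McNamara treated finite ADE types in all characteristics [Mc1] and proved monoidality for those types in characteristic zero [Mc2]. He also gave a description by Rickard complexes in simply-laced cases [Mc3].

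There are two constructions in full generality.

* Kashiwara–Kim–Oh–Park [KKOP] obtain monoidal equivalences on finite-dimensional modules. They use affinizations, R-matrices and localization of monoidal categories.
* Murata [Mu] proves Theorem A, and his is the only proof of the whole statement that I know. He constructs 2-representations of parabolic categorified quantum groups. He proves monoidality and invertibility by inductive checks on the generating 2-morphisms. The braid relations require a further comparison of generators, with separate computations in types $A_2$, $B_2$ and $G_2$.

### What is new

The statement of Theorem A and the definition of the functors are Murata's. The new contribution is the proof, and in particular the rigidity theorem (Theorem B in §3).

Rigidity reduces Theorem A to three easily computed properties of $S_i$: its effect on characters of projectives, its effect on power sums in the centre, and a natural *surjection* $S_i(X\circ X')\to S_iX\circ S_iX'$. We never compute a composite of reflection functors on a crossing.

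The proof uses no 2-categories, categorical $\mathfrak{sl}_2$-relations, localization of categories, stratifications, canonical bases or geometry. It uses no result of [Mu] or [KKOP].

Some ingredients have antecedents. The facts in §4 are essentially known from Kang–Kashiwara [KK], Vera [V] and Murata; we give short direct proofs. Adding a vertex is the familiar framing trick, which [KKOP] uses for a different purpose. Lemma 1 is in the spirit of the residue construction of Hecke algebras [GKV]. The operators $\mathsf s_i$ of §5 are an additive analogue of Chari's braid action [C]. Lemma 9 is modelled on the behaviour of MV polytopes under reflections [BKT, TW].

## 2. Conventions and quoted results

Write $(\alpha_i,\alpha_j)=d_ia_{ij}$ and $q_i=q^{d_i}$. Put $Q_{ii}=0$. For $i\ne j$, let $Q_{ij}(u,v)=Q_{ji}(v,u)$ be homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg u=2d_i$ and $\deg v=2d_j$. The coefficient of $u^{-a_{ij}}$ is required to be nonzero.

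The algebra $R(\beta)$ has three kinds of generators:

* orthogonal idempotents $e(\nu)$ with sum $1$, indexed by the words $\nu\in I^\beta$;
* dots $x_a$, which commute with each other and with the $e(\nu)$;
* crossings $\tau_a$, with $\tau_ae(\nu)=e(s_a\nu)\tau_a$.

Dots and crossings on disjoint strands commute. After right multiplication by $e(\nu)$, the remaining relations are

$$\tau_ax_{a+1}-x_a\tau_a=x_{a+1}\tau_a-\tau_ax_a=\delta_{\nu_a,\nu_{a+1}},\qquad \tau_a^2=Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1}),$$

$$\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a=\delta_{\nu_a,\nu_{a+2}}\frac{Q_{\nu_a\nu_{a+1}}(x_a,x_{a+1})-Q_{\nu_a\nu_{a+1}}(x_{a+2},x_{a+1})}{x_a-x_{a+2}}.$$

The grading is $\deg x_ae(\nu)=2d_{\nu_a}$ and $\deg\tau_ae(\nu)=-(\alpha_{\nu_a},\alpha_{\nu_{a+1}})$. The shift is $(qX)_d=X_{d-1}$. All functors are graded and $\Bbbk$-linear.

The anti-involution fixing the generators lets us pass between left and right actions. The mirror automorphism $\sigma$ reverses the strands and changes the sign of crossings of equal colours. It reverses $\circ$ and exchanges ${}_J\mathcal C$ with $\mathcal C_J$. We write ${}_JR(\beta)$ and $R_J(\beta)$ for the quotients of $R(\beta)$ whose module categories are ${}_J\mathcal C(\beta)$ and $\mathcal C_J(\beta)$.

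Facts (F1)–(F4) below are from [KL1, §§2–3], [KL2] and [R, §3].

**(F1) Polynomial representation.** Let $\beta=\sum n_j\alpha_j$ and $\mathrm{Pol}=\Bbbk[x_{j,r}:1\le r\le n_j]$. Put $W=\prod\mathfrak S_{n_j}$ and $Z(\beta)=\mathrm{Pol}^W$. If $\nu_a$ is the $r$-th occurrence of $j$ in $\nu$, put $x_a^\nu=x_{j,r}$.

For any total order on $I$, the algebra $R(\beta)$ acts faithfully on $\Lambda(\beta)=\bigoplus_\nu\mathrm{Pol}\,1_\nu$, with suitable degrees for the $1_\nu$. The idempotents act as the projections, $x_a$ acts on $\mathrm{Pol}\,1_\nu$ by $x_a^\nu$, and

$$\tau_a(f1_\nu)=\begin{cases}\partial(f)\,1_\nu&\nu_a=\nu_{a+1},\\ f\,1_{s_a\nu}&\nu_a>\nu_{a+1},\\ Q_{\nu_a\nu_{a+1}}(x_a^\nu,x_{a+1}^\nu)f\,1_{s_a\nu}&\nu_a<\nu_{a+1}.\end{cases}$$

Here $\partial(f)=(sf-f)/(x_a^\nu-x_{a+1}^\nu)$, and $s$ exchanges these two variables. The algebra $R(\beta)$ is free of finite rank over its centre $Z(\beta)$.

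**(F2) NilHecke algebras.** We have $\mathrm{End}_{Z(\beta)}(\mathrm{Pol})=\bigoplus_{w\in W}\mathrm{Pol}\,\partial_w$. In particular $NH_n:=R(n\alpha_i)$ equals $\mathrm{End}_{\mathrm{Sym}_n}(\mathrm{Pol}_n)$, where $\mathrm{Pol}_n=\Bbbk[x_1,\dots,x_n]$ and $\mathrm{Sym}_n$ is its ring of symmetric polynomials. The monomials $\prod x_a^{r_a}$ with $r_a\le n-a$ form a $\mathrm{Sym}_n$-basis of $\mathrm{Pol}_n$. The operator $\partial_{w_0}$ induces an isomorphism $\mathrm{Pol}_n/\sum_a\partial_a\mathrm{Pol}_n\cong\mathrm{Sym}_n$.

**(F3) Mackey filtration.** Convolution is exact and left adjoint to restriction. We have $A\circ B=\bigoplus_w\tau_w(A\boxtimes B)$, summed over shuffles $w$. For a shuffle or its inverse, $\tau_w$ does not depend on the reduced expression.

The module $\mathrm{Res}_{\gamma,\gamma'}(A\circ B)$ has a natural filtration, by the number of strands of $B$ that end in the left block. Its layers are sums of the modules induced from
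$$\mathrm{Res}_{\gamma_1,\gamma_1'}A\otimes\mathrm{Res}_{\gamma_2,\gamma_2'}B,\qquad\gamma_1+\gamma_2=\gamma.$$
The element $u\otimes v$ corresponds to $\tau_w(u\boxtimes v)$, where $w$ exchanges the blocks $\gamma_1'$ and $\gamma_2$. In particular ${}_J\mathcal C$ and $\mathcal C_J$ are closed under $\circ$.

**(F4) Characters.** Let $U^-$ be the negative half of the quantum group, with scalars extended to $\mathbb Q((q))$ and with Lusztig's nondegenerate form. The assignment $f_\nu=f_{\nu_1}f_{\nu_2}\cdots\mapsto[R(\beta)e(\nu)]$ identifies $U^-$ with the split Grothendieck group of projectives, with scalars extended in the same way.

Define $\chi(X)\in U^-$ by $(f_\nu,\chi(X))=\dim_qe(\nu)X$. Then $\chi$ is multiplicative and $\chi(R(\alpha_j))=f_j$. The characters of the simple modules $L$, taken up to shift, form a basis, and $\chi(X)=\sum_L[X:L]_q\,\chi(L)$.

**(F5) Braid symmetries** [L, 1.2.13, 3.1.6, 37.1.3, 37.2.4, 38.1.6, 39.4.3]. Let ${}_ir$ and $r_i$ be $(1-q_i^2)$ times the adjoints of left and right multiplication by $f_i$. With $t_if_jt_i^{-1}=q^{-(\alpha_i,\alpha_j)}f_j$, we have
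$$[e_i,u]=\frac{r_i(u)t_i-t_i^{-1}\,{}_ir(u)}{q_i-q_i^{-1}}\qquad(u\in U^-).$$
The automorphisms $T_i$ satisfy the braid relations, and
$$T_i(f_i)=-e_it_i,\qquad T_i(f_j)=\sum_{r+s=-a_{ij}}(-q_i)^rf_i^{(s)}f_jf_i^{(r)}\quad(j\neq i).$$
Also $T_i(\ker{}_ir)=\ker r_i$ and $T_i^{-1}=\sigma T_i\sigma$, where $\sigma$ is the anti-automorphism fixing all $e_j$ and $f_j$. (This $T_i$ is Lusztig's $T''_{i,1}$ with $v=q^{-1}$, $E_j=f_j$ and $F_j=e_j$.)

By (F4), $X\in{}_i\mathcal C$ if and only if ${}_ir\chi(X)=0$. Likewise $X\in\mathcal C_i$ if and only if $r_i\chi(X)=0$.

**Power sums.** For $d\ge1$, let $V_d$ be the $\Bbbk$-vector space with basis the symbols $p_{j,d}$ such that $d_j\mid d$. The symbol $p_{j,d}$ acts on every module through the central element $\sum_rx_{j,r}^{d/d_j}$. We write $p_X$ for the action of $p\in V_d$ on $X$. Note that $p_{A\circ B}=p_A\circ1+1\circ p_B$.

## 3. Rigidity

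Fix $\beta$, and write $R=R(\beta)$, $Z=Z(\beta)$ and $\Lambda=\Lambda(\beta)$. Put
$$\Delta_\nu=\prod_{a<b,\ \nu_a>\nu_b}Q_{\nu_a\nu_b}(x_a^\nu,x_b^\nu),\qquad\Lambda'=\bigoplus_\nu\Delta_\nu\mathrm{Pol}\,1_\nu.$$
The formulas of (F1) show that $\Lambda'$ is a submodule of $\Lambda$.

**Lemma 1.** *We have $R=\{g\in\mathrm{End}_Z(\Lambda):g\Lambda'\subset\Lambda'\}$. Both $\Lambda$ and $\Lambda'$ are projective $R$-modules.*

*Proof.* Let $g=\sum_wg_w\partial_w$ be a nonzero map $\mathrm{Pol}\,1_\nu\to\mathrm{Pol}\,1_\mu$ that sends $\Delta_\nu\mathrm{Pol}$ into $\Delta_\mu\mathrm{Pol}$. We must show that $g\in R$.

Choose $w$ of maximal length with $g_w\ne0$. We have $g\Delta_\nu=\Delta_\mu g'$ for some $g'\in\mathrm{End}_Z(\mathrm{Pol})$. For any polynomial $f$, the operator $\partial_wf$ equals $w(f)\partial_w$ plus shorter terms. Comparing coefficients of $\partial_w$ therefore gives
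$$\Delta_\mu\mid g_w\,w(\Delta_\nu).$$

Take a reduced diagram from $\nu$ to $\mu$ that permutes the strands of each colour according to $w$. By (F1), the corresponding element $\tau\in R$ acts as $c\,\partial_w$ plus shorter terms. Here $c$ is the product of those factors of $\Delta_\mu$ whose two strands cross. Such a pair of strands contributes no factor to $w(\Delta_\nu)$.

Each $Q_{jk}$ with $j\ne k$ has constant leading coefficient in either variable, so each of its irreducible factors involves both variables. Factors belonging to different pairs of strands are therefore coprime. Hence $c\mid g_w$. Replace $g$ by $g-(g_w/c)\tau$ and repeat. This proves the first claim.

If $\nu$ is weakly decreasing, then $\Delta_\nu$ lies in $Z$ and is divisible by every $\Delta_\mu$. So $Re(\nu)=\mathrm{Hom}_Z(\mathrm{Pol},\Lambda)$. If $\nu$ is weakly increasing, then $\Delta_\nu=1$ and $Re(\nu)=\mathrm{Hom}_Z(\mathrm{Pol},\Lambda')$. Since $\mathrm{Pol}$ is free over $Z$, both $\Lambda$ and $\Lambda'$ are projective. ∎

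**Lemma 2.** *Let $\phi$ be a graded algebra endomorphism of $R$. Suppose that $\phi$ fixes the power sums $\sum_rx_{j,r}^k$ for all $j$ and all $k<2n_j$. Suppose also that $R\phi(e)\cong Re$ as graded modules for every idempotent $e\in R_0$. Then $\phi$ is conjugation by a unit of $R_0$.*

*Proof.* First we show that $\phi$ fixes $Z$. Let $\pi_k$ and $\varepsilon_k$ be the power sums and elementary symmetric polynomials in the $n$ variables of one colour. They satisfy
$$\pi_{k+n}-\varepsilon_1\pi_{k+n-1}+\dots\pm\varepsilon_n\pi_k=0\qquad(0\le k<n).$$
Regard this as a linear system in the $\varepsilon$'s. Its determinant $D$ is, up to sign, the square of the Vandermonde determinant, so $D\ne0$ in any characteristic. By Cramer's rule, $\phi$ fixes $D$ and each $D\varepsilon_k$. Since $R$ is free over $Z$, it fixes each $\varepsilon_k$.

Let $K$ be the fraction field of $Z$. By Lemma 1, $R\otimes_ZK=\mathrm{End}_K(\Lambda\otimes_ZK)$, which is a simple algebra. So $\phi$ is injective. The graded pieces of $R$ are finite-dimensional, so $\phi$ is bijective.

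By hypothesis, twisting by $\phi$ fixes every graded projective up to isomorphism. Apply this to $\Lambda$ and $\Lambda'$. We obtain degree-zero elements $g\in\mathrm{Aut}_Z(\Lambda)$ and $g'\in\mathrm{Aut}_Z(\Lambda')$ with
$$gr=\phi(r)g,\qquad g'r=\phi(r)g'\qquad(r\in R).$$
Over $K$, the operator $g^{-1}g'$ commutes with $R$, so it is a scalar $c\in K$. A positive power of $c$ equals $\det g'/\det g\in Z^\times$. Since $Z$ is factorial, $c\in Z^\times$.

Thus $g$ and $g^{-1}$ preserve both $\Lambda$ and $\Lambda'$. By Lemma 1 they lie in $R$. ∎

To apply Lemma 2 to the quotients ${}_JR$, we enlarge the Cartan datum. For $\ell\ge1$, add a vertex $0$ with
$$d_0=1,\qquad(\alpha_0,\alpha_j)=-\ell d_j,\qquad Q_{j0}(u,v)=u^\ell+v^{\ell d_j}\qquad(j\in I).$$
Let $\mathcal C^\ell\supset\mathcal C$ be the resulting category. For large $\ell$ we shall see that a corner of ${}_JR(\alpha_0+\beta)$, modulo the dot on the new strand, agrees with $R(\beta)$ in low degrees.

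**Theorem B (rigidity).** *Fix $J\subset I$ and a weight $\beta$ of the original datum, and let $\ell$ be sufficiently large. Let $\Phi$ be a right exact endofunctor of ${}_J\mathcal C^\ell$ with the following properties.*

* (a) *$\Phi P\cong P$ for every projective object $P$.*
* (b) *$\Phi(p_X)=p_{\Phi X}$ for all $X$, all $d$ and all $p\in V_d$.*
* (c) *There are natural surjections $\Phi(X\circ X')\to\Phi X\circ\Phi X'$.*

*Then the restriction of $\Phi$ to ${}_J\mathcal C(\beta)$ is isomorphic to the identity.*

*Proof.* Put $R^+=R(\alpha_0+\beta)$ and $\epsilon=e(0,*)$. Let $z=p_{0,1}$ be the dot on the new strand. Then $\epsilon R^+\epsilon=\Bbbk[z]\otimes R$. Put $A={}_JR(\alpha_0+\beta)/(z)$. The algebra $B=\epsilon A\epsilon$ is a quotient of $R$.

*Step 1: $B$ agrees with $R$ in low degrees.* The kernel of $R\to B$ lies in the image of $\epsilon R^+(1-\epsilon)R^+\epsilon$. By (F3),
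$$(1-\epsilon)R^+\epsilon=\bigoplus_{a\ge1}\tau_a\cdots\tau_1(\Bbbk[z]\otimes R).$$
Each displayed crossing has degree at least $\ell$. If $-c$ is the lowest degree of $R$, the kernel is therefore concentrated in degrees at least $2(\ell-c)$.

Choose $D\ge0$ bounding the degrees of the generators of $R$, of its defining relations, and of the finitely many power sums in Lemma 2. Take $2(\ell-c)>D$. Then $R\to B$ is bijective in degrees at most $D$.

*Step 2: $\Phi(A\epsilon)\cong A\epsilon$ as $(A,R)$-bimodules.* By (a), (b) and right exactness, $\Phi(P/zP)\cong P/zP$ for every projective $P$. In particular $\Phi(Ae)\cong Ae$ for every idempotent $e\in B_0$.

Choose an isomorphism of left modules $\Phi(A\epsilon)\cong A\epsilon$. The effect of $\Phi$ on right multiplications then defines a graded algebra endomorphism $\bar\phi$ of $B$. It fixes the power sums, by (b).

We also have $A\bar\phi(e)\cong\Phi(Ae)\cong Ae$. So there are $u\in eB_0\bar\phi(e)$ and $v\in\bar\phi(e)B_0e$ with $uv=e$ and $vu=\bar\phi(e)$.

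By Step 1, the images under $\bar\phi$ of the generators lift uniquely to homogeneous elements of $R$, and the lifts satisfy the defining relations. Thus $\bar\phi$ lifts to an endomorphism $\phi$ of $R$. By the choice of $D$, and because $B_0=R_0$, this $\phi$ satisfies the hypotheses of Lemma 2. So $\phi(r)=grg^{-1}$ for a unit $g\in R_0$. Composing the chosen isomorphism with right multiplication by $g$ makes it an isomorphism of bimodules.

*Step 3.* Let $L_0=R(\alpha_0)/(z)$. As in Step 2, $\Phi L_0\cong L_0$. For $X\in{}_J\mathcal C(\beta)$, the module $L_0\circ X$ is an $A$-module, so it equals $A\epsilon\otimes_RX$. Step 2, right exactness and (c) give natural maps
$$L_0\circ X\cong\Phi(A\epsilon)\otimes_RX\cong\Phi(L_0\circ X)\twoheadrightarrow L_0\circ\Phi X.$$
Multiplying by $\epsilon$ gives a natural surjection $X\to\Phi X$. It is bijective for projective $X$, by (a) and graded dimension. By right exactness it is bijective for all $X$. ∎

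## 4. The category $\mathcal C_i$

Fix $i$. In this section and the next, $j$ and $k$ denote vertices other than $i$, and $\gamma$ denotes a weight not involving $\alpha_i$.

Let $G_\gamma(t)\in Z(\gamma)[t]$ be the monic scalar multiple of $\prod_{j,r}Q_{ij}(t,x_{j,r})$. Its degree is $N=-(\alpha_i,\gamma)/d_i$, so that $s_i\gamma=N\alpha_i+\gamma$.

**Lemma 3.** *In $R_i(n\alpha_i+\gamma)$ we have $G_\gamma(x_a)e(\nu)=0$ whenever $\nu_a=i$. Consequently this algebra is a finitely generated $Z(\gamma)$-module.*

*Proof.* Define the usual intertwiners by
$$\varphi_be(\nu)=\begin{cases}\tau_be(\nu)&\nu_b\ne\nu_{b+1},\\ \bigl(1+(x_b-x_{b+1})\tau_b\bigr)e(\nu)&\nu_b=\nu_{b+1}.\end{cases}$$
Dots slide through $\varphi_b$ without correction terms. On $e(\nu)$, the square $\varphi_b^2$ is $Q_{\nu_b\nu_{b+1}}(x_b,x_{b+1})$ in the first case and $1$ in the second.

Use the intertwiners to move strand $a$ to the far right and back. The result is $\prod_{b>a,\ \nu_b\ne i}Q_{i\nu_b}(x_a,x_b)e(\nu)$. It vanishes because it factors through $e(*,i)$, and it divides $G_\gamma(x_a)e(\nu)$. Hence all dots are integral over $Z(\gamma)$. ∎

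For $Y\in\mathcal C_i(\beta)$, define
$$EY=q^{(\alpha_i,\beta)-d_i}\,e(i,*)Y,\qquad FY=R_i(\beta+\alpha_i)e(i,*)\otimes_{R_i(\beta)}Y.$$
By Lemma 3, $EY$ is finitely generated, so $E$ is an exact endofunctor of $\mathcal C_i$. The module $FY$ is the largest quotient of $R(\alpha_i)\circ Y$ that lies in $\mathcal C_i$.

**Lemma 4.** *For $Y\in\mathcal C_i(\beta)$ there is a natural exact sequence*
$$0\to q^{-(\alpha_i,\beta)}\,Y\circ R(\alpha_i)\to R(\alpha_i)\circ Y\to FY\to0.$$

*Proof.* Since $e(*,i)Y=0$, (F3) identifies $\mathrm{Res}_{\beta,\alpha_i}$ of each of the first two terms with $q^{-(\alpha_i,\beta)}Y\otimes R(\alpha_i)$. Adjunction gives a map between these terms that is bijective on the $e(*,i)$-parts. Its source is generated by that part, so its cokernel is $FY$.

The kernel lies in $\mathcal C_i$. Writing $\beta=n\alpha_i+\gamma$, it is therefore finitely generated over $Z(\gamma)$. By naturality of (F3), the kernel is stable under the endomorphism $x$ of the factor $R(\alpha_i)=\Bbbk[x]$.

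As a $Z(\gamma)[x]$-module, $Y\circ R(\alpha_i)$ is a sum of copies of $Y[x]$. A finitely generated $Z(\gamma)$-submodule has bounded degree in $x$. If it is also stable under $x$, it is zero. ∎

### The weights $s_i\gamma$

Let $e=e(i^N,*)\in R(s_i\gamma)$. By (F2), $eR(s_i\gamma)e=NH_N\otimes R(\gamma)$ is a matrix algebra over $\mathrm{Sym}_N\otimes R(\gamma)$.

Consider the polynomial $g(t)=G_\gamma(t)-\prod_{a\le N}(t-x_a)$, which has degree less than $N$. It is zero if $N=0$. Otherwise $g(x_1)$ vanishes in $eR_i(s_i\gamma)e$, by Lemma 3. In the monomial basis of (F2), the coefficients of $g$ are matrix entries of $g(x_1)$. So they also vanish in this quotient. Hence
$$eR_i(s_i\gamma)e\ \text{ is a quotient of the matrix algebra }\ NH_N\otimes_{\mathrm{Sym}_N}R(\gamma),\tag{4.1}$$
where $\mathrm{Sym}_N\to Z(\gamma)$ is defined by $\prod(t-x_a)\mapsto G_\gamma(t)$.

For $Y\in\mathcal C_i(s_i\gamma)$, put
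$$HY=q_i^{-N(N-1)/2}\;eY\Big/\sum_{a<N}\tau_a\,eY\ \in\mathcal C(\gamma).$$
By (F2), this is the $R(\gamma)$-module corresponding to $eY$ under the Morita equivalence for the matrix algebra in (4.1). In particular,
$$\dim_qe(i^N\mu)Y=[N]_i!\,\dim_qe(\mu)HY.\tag{4.2}$$

Now take $\gamma=\alpha_j$, so that $N=-a_{ij}$, and write $R(\alpha_j)=\Bbbk[y]$. Define
$$M_j=q_i^{-N(N-1)/2}\,\mathrm{Pol}_N\otimes_{\mathrm{Sym}_N}\Bbbk[y].$$
This is an $R_i(s_i\alpha_j)$-module on which $e(i^Nj)=1$, $x_{N+1}=y$ and $\tau_N=0$. Indeed, the only relation that is not immediate is $\tau_N^2=Q_{ij}(x_N,y)$, and $Q_{ij}(x_a,y)$ acts as zero for every $a\le N$. We have $HM_j=R(\alpha_j)$.

For $\mu\in I^\gamma$, put $M_\mu=M_{\mu_1}\circ M_{\mu_2}\circ\cdots$.

**Lemma 5.**

1. *$M_j$ is projective in $\mathcal C_i$, and $\chi(M_j)=T_i(f_j)$.*
2. *$H:\bigoplus_\gamma\mathcal C_i(s_i\gamma)\to\bigoplus_\gamma\mathcal C(\gamma)$ is monoidal and fully faithful.*

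*Proof.* (1) In $R_i(s_i\alpha_j)$ we have $e=1$. The matrix algebra in (4.1) is $\mathrm{End}_{\Bbbk[y]}(M_j)$, which acts faithfully on $M_j$. So it equals $R_i(s_i\alpha_j)$, and $R_i(s_i\alpha_j)\cong[N]_i!\,M_j$ as a left module.

On the other hand, $R_i(s_i\alpha_j)=F^NR(\alpha_j)$. Let $\mathsf L$ and $\mathsf R$ denote left and right multiplication by $f_i$. Lemma 4 and the $q$-binomial theorem show that this module has character
$$\prod_{m=0}^{N-1}(\mathsf L-q_i^{N-2m}\mathsf R)\,f_j=[N]_i!\,T_i(f_j).$$

(2) Let $Y\in\mathcal C_i(s_i\gamma)$ and $Y'\in\mathcal C_i(s_i\gamma')$. The Mackey filtration of $e(Y\circ Y')$ has a single layer, because all $i$-strands must go to the left. Up to shift, therefore,
$$e(Y\circ Y')\cong NH_{N+N'}\otimes_{NH_N\otimes NH_{N'}}(eY\circ eY').$$
The shuffles form a basis of $NH_{N+N'}$ over $NH_N\otimes NH_{N'}$. They also form a basis for the corresponding subalgebras generated by the crossings. So the right side is induced over those subalgebras as well, and taking coinvariants gives
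$$HY\circ HY'\xrightarrow{\ \sim\ }H(Y\circ Y'),\qquad\bar u\boxtimes\bar v\mapsto\overline{\tau_w(u\boxtimes v)}.\tag{4.3}$$
Here $w$ moves the $i$-strands to the left, keeping their order and the order of the other strands. This map has degree zero, since $\deg\tau_w=NN'd_i$. For three factors, both composites are given by the same rule, so (4.3) is associative. Unitality is clear. In particular $HM_\mu=R(\gamma)e(\mu)$.

Suppose that $Y\in\mathcal C_i(s_i\gamma)$ and $eY=0$. By (F5) and (1), we can write
$$\chi(Y)=T_i\Bigl(\sum_\mu c_\mu f_\mu\Bigr)=\sum_\mu c_\mu\chi(M_\mu).$$
By (4.2), $\chi(HY)$ depends linearly on $\chi(Y)$. Hence $\sum c_\mu f_\mu=\chi(HY)=0$, and so $Y=0$.

It follows that $e$ generates the unit ideal of $R_i(s_i\gamma)$. Thus $Y\mapsto eY$ is an equivalence onto $eR_i(s_i\gamma)e$-modules, and $H$ is fully faithful by (4.1). ∎

**Lemma 6.** *The functors $E$ and $-\circ M_j$ preserve the projective objects of $\mathcal C_i$.*

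*Proof.* By Lemma 4 and the snake lemma, $F$ is exact. So $R_i(\beta+\alpha_i)e(i,*)$ is a flat right $R_i(\beta)$-module. It is finitely generated by Lemma 3, hence projective. Applying the anti-involution proves the claim for $E$.

By (F5), $\mathcal C_i(\beta)=0$ unless $s_i\beta$ is a nonnegative combination of simple roots. In particular $R_i(\alpha_i+s_i\alpha_j)=0$. So for $Y\in\mathcal C_i$, the module $\mathrm{Res}_{\beta,s_i\alpha_j}Y$ is killed by $e(*,i)$ in the first factor. It is thus a module over $R_i(\beta)\otimes R_i(s_i\alpha_j)$. For projective $P\in\mathcal C_i(\beta)$, it follows that
$$\mathrm{Hom}(P\circ M_j,Y)=\mathrm{Hom}(P\otimes M_j,\mathrm{Res}_{\beta,s_i\alpha_j}Y)$$
is exact in $Y$. ∎

## 5. The reflection functor

For $A,B\in\mathcal C_i$, (F3) gives a natural exact sequence, compatible with the action of $x_1$ on $E$:
$$0\to EA\circ B\xrightarrow{\ \iota\ }E(A\circ B)\xrightarrow{\ \rho\ }A\circ EB\to0.\tag{5.1}$$
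Here $\iota(u\boxtimes v)=u\boxtimes v$. If $A$ has $m$ strands, then $\rho(\tau_1\cdots\tau_m(u\boxtimes v))=u\boxtimes v$ for $v\in EB$. The map $\rho$ has degree $0$, and $\iota$ has degree $(\alpha_i,\beta)$ when $B\in\mathcal C_i(\beta)$.

By Lemma 5(2), there is a unique map $\tau_{jk}:M_j\circ M_k\to M_k\circ M_j$ that $H$ sends to right multiplication by $\tau_1$. By the same lemma, the maps $\tau_{jk}$ and the endomorphisms $y$ define an action of $R(\gamma)$ on $\bigoplus_{\mu\in I^\gamma}M_\mu$.

For $Y\in\mathcal C_i$, put $Y\star i=EY$ and $Y\star j=Y\circ M_j$. Extend this to words by $Y\star\nu\nu'=(Y\star\nu)\star\nu'$. Assign natural transformations to dots and crossings as follows.

| Generator | Natural transformation |
|---|---|
| dot on $i$ | $x_1$ on $EY$ |
| dot on $j$ | $y$ on $Y\circ M_j$ |
| $ii\to ii$ | $\tau_1$ on $E^2Y$ |
| $jk\to kj$ (possibly $j=k$) | $\tau_{jk}$ on $Y\circ M_j\circ M_k$ |
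| $ij\to ji$ | $\iota:EY\circ M_j\to E(Y\circ M_j)$ |
| $ji\to ij$ | $\iota^{-1}Q_{ij}(x_1,y):E(Y\circ M_j)\to EY\circ M_j$ |

The last map is defined by (5.1), because $Q_{ij}(x_1,y)$ kills $EM_j$. Each map has the degree of the corresponding generator.

**Lemma 7.** *These operators define an action of $R(\beta)$ on $\bigoplus_{\nu\in I^\beta}Y\star\nu$.*

*Proof.* Write $\beta=n\alpha_i+\gamma$, and let $\bar\nu$ be $\nu$ with its letters $i$ deleted. Order $I$ so that $i$ is largest. Then $\Lambda(\beta)$ is a sum of copies of $\mathrm{Pol}_n\otimes\Lambda(\gamma)$, one for each choice of positions of the letters $i$.

By (F1), the generators of $R(\beta)$ act by matrices over $NH_n\otimes R(\gamma)$. A crossing $ij\to ji$ acts by $1$. A crossing $ji\to ij$ acts by $Q_{ij}$ of the two dots involved. Every other generator acts by the corresponding generator of $NH_n$ or $R(\gamma)$.

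Since $\mathrm{Pol}_n\otimes\Lambda(\gamma)$ is a faithful module, these matrices satisfy the defining relations of $R(\beta)$. So the same formulas define an action on $\bigoplus_\nu e(\bar\nu)V$ for every $NH_n\otimes R(\gamma)$-module $V$. Take $V=\bigoplus_\mu E^n(Y\circ M_\mu)$.

Moving all letters $i$ to the right by means of $\iota$ gives an embedding
$$Y\star\nu\ \subset\ E^n(Y\circ M_{\bar\nu})=e(\bar\nu)V.\tag{5.2}$$
It is built from the inclusions $E^rA\circ B\to E^r(A\circ B)$, $u\boxtimes v\mapsto u\boxtimes v$. These are transitive, natural in $A$ and $B$, and $NH_r$-linear. Therefore the operators in the table are the restrictions of the matrices above. ∎

Regard this action as a right action. For $X\in\mathcal C(\beta)$, put
$$Y\star X=\Bigl(\bigoplus_\nu Y\star\nu\Bigr)\otimes_{R(\beta)}X.$$
The functors $-\star\nu$ are exact, and the generators act locally. Associativity of tensor products therefore gives an associative identification $(Y\star X)\star X'=Y\star(X\circ X')$. Both sides are $\bigl(\bigoplus_{\nu,\nu'}Y\star\nu\nu'\bigr)\otimes_{R(\beta)\otimes R(\beta')}(X\otimes X')$.

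**Definition.** For $X\in{}_i\mathcal C$, put $S_iX=\mathbf 1\star X$. Put $S_i'=\sigma S_i\sigma$.

These functors are right exact and send weight $\beta$ to weight $s_i\beta$. The functors attached to the enlarged datum of §3 restrict to those of the original datum.

*Remark.* These are Murata's functors. His $S_i$ is the tensor product with $\bigoplus_\nu\mathbf 1\star\nu$, equipped with the operators in the table [Mu, §3.2], and his $S_i'$ is its mirror image. He writes $H$ as the image of the idempotent $x_2x_3^2\cdots x_N^{N-1}\tau_{w_0}$. That idempotent identifies our coinvariants with this image, and it identifies (4.3) with his map $\phi_+$.

We need one more definition. Fix $d$, and suppose that $d_i\mid d$. The element $p_{i,d}$ acts on $M_j$ as a homogeneous polynomial in $y$. So it acts as $c_{ij}\,p_{j,d}$ for some $c_{ij}\in\Bbbk$ if $d_j\mid d$, and as zero otherwise. Define an involution $\mathsf s_i$ of $V_d$ by
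$$\mathsf s_i(p_{j,d})=p_{j,d}\quad(j\neq i),\qquad\mathsf s_i(p_{i,d})=-p_{i,d}+\sum_{j\ne i,\ d_j\mid d}c_{ij}\,p_{j,d}.$$
If $d_i\nmid d$, put $\mathsf s_i=1$.

**Proposition 8.**

* (a) *If $P\in{}_i\mathcal C$ is projective, then $S_iP$ is projective in $\mathcal C_i$ and $\chi(S_iP)=T_i\chi(P)$. The indecomposable projectives of ${}_i\mathcal C$, up to shift, have linearly independent characters.*
* (b) *$S_i(p_X)=(\mathsf s_ip)_{S_iX}$ for all $p\in V_d$.*
* (c) *There are natural surjections $\delta:S_i(X\circ X')\to S_iX\circ S_iX'$ compatible with associativity and units.*

*The mirror statements hold for $S_i'$, with $T_i^{-1}$ in place of $T_i$ and with the same $\mathsf s_i$.*

*Proof.* (a) Put $P(\nu)={}_iR(\beta)e(\nu)$. Then $S_iP(\nu)=\mathbf 1\star\nu$, which is projective by Lemma 6.

Let $u=\chi(P(\nu))$. We have $P(\nu j)=P(\nu)\circ R(\alpha_j)$, and $P(\nu i)$ is the largest quotient of $P(\nu)\circ R(\alpha_i)$ in ${}_i\mathcal C$. The mirror of Lemma 4 gives
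$$\chi(P(\nu j))=uf_j,\qquad\chi(P(\nu i))=uf_i-q^{-(\alpha_i,\beta)}f_iu.\tag{5.3}$$

Suppose inductively that $v=T_iu$ is the character of $Y=\mathbf 1\star\nu$. Then $T_i(uf_j)=\chi(Y\circ M_j)$, by Lemma 5. Since $r_i(v)=0$, (F5) gives
$$T_i\bigl(uf_i-q^{-(\alpha_i,\beta)}f_iu\bigr)=[e_i,v]\,t_i=q^{(\alpha_i,s_i\beta)-d_i}\,\frac{{}_ir(v)}{1-q_i^2}=\chi(EY).$$
So the character formula holds for every $P(\nu)$.

Let $\mathcal K$ be the split Grothendieck group of projectives in ${}_i\mathcal C$, with scalars extended to $\mathbb Q((q))$. By (F4), the functor ${}_iR\otimes_R-$ induces a surjection $\pi:U^-\to\mathcal K$ with $\pi(f_\nu)=[P(\nu)]$. So the $[P(\nu)]$ span $\mathcal K$, and the character formula holds for all projectives.

Finally, $\pi$ kills $f_iU^-$, and (5.3) shows that $\chi(P(\nu))\in f_\nu+f_iU^-$. Hence $\pi\chi=\mathrm{id}_{\mathcal K}$, and $\chi$ is injective on $\mathcal K$.

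(b) We must show that the right action of $p$ on $\mathbf 1\star\nu\subset E^nM_{\bar\nu}$ equals the left action of $\mathsf s_ip$.

For $p_{j,d}$, both actions are the sum of $y^{d/d_j}$ over the factors $M_j$.

The right action of $p_{i,d}$ is the power sum over the first $n$ strands of $M_{\bar\nu}$. Its left action is the power sum over the remaining $i$-strands. The sum of the two is the action of $p_{i,d}$ on $M_{\bar\nu}$, which is $\sum_jc_{ij}p_{j,d}$.

(c) The maps in (5.1) satisfy
$$\rho_{A\circ B,C}=(1\circ\rho_{B,C})\,\rho_{A,B\circ C},\qquad\rho_{A,B\circ C}\,\iota_{A\circ B,C}=(1\circ\iota_{B,C})(\rho_{A,B}\circ1).\tag{5.4}$$
Both identities are immediate on generators. These are obtained by moving the first strand of one factor to the far left.

Define natural surjections
$$\rho_\nu:(Y\circ Y')\star\nu\to Y\circ(Y'\star\nu)$$
one letter at a time, using $\rho$ for a letter $i$ and associativity for a letter $j$. By the second identity in (5.4), $\rho_\nu$ is the restriction along (5.2) of
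$$\rho^n:E^n(Y\circ Y'\circ M_{\bar\nu})\to Y\circ E^n(Y'\circ M_{\bar\nu}).$$
The map $\rho^n$ kills the shuffles in which one of the first $n$ strands comes from $Y$. From every other shuffle it erases those $n$ strands. So it is the projection onto the top layer in (F3), and it is $NH_n$-linear. It is $R(\gamma)$-linear by naturality.

By the proof of Lemma 7, the maps $\rho_\nu$ therefore commute with $R(\beta)$. They induce natural surjections
$$\rho_X:(Y\circ Y')\star X\to Y\circ(Y'\star X).$$
Define $\delta$ to be the map
$$S_i(X\circ X')=(S_iX\circ\mathbf 1)\star X'\xrightarrow{\ \rho_{X'}\ }S_iX\circ S_iX'.$$
It is the identity when $X$ or $X'$ is $\mathbf 1$.

It remains to compare the two composites $S_i(X\circ X'\circ X'')\to S_iX\circ S_iX'\circ S_iX''$. By naturality and the letter-by-letter definition, both begin with
$$\delta\star X'':\ S_i(X\circ X')\star X''\to(S_iX\circ S_iX')\star X''.$$
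One continues with $\rho_{X''}$ for the pair $(S_iX\circ S_iX',\mathbf 1)$. The other continues with $\rho_{X''}$ for the pair $(S_iX,S_iX')$, and then for the pair $(S_iX',\mathbf 1)$. These agree by the first identity in (5.4). ∎

## 6. Proof of Theorem A

Everything in §§4–5 holds for every Cartan datum, and in particular for the enlarged data of §3. Since $\mathcal C$ is the direct sum of the $\mathcal C(\beta)$, we may choose $\ell$ separately for each $\beta$. So a composite of reflection functors is isomorphic to the identity as soon as it satisfies (a)–(c) of Theorem B for every datum.

### Part (1)

Let $\Phi=S_i'S_i$. By Proposition 8(a), $\Phi$ sends a projective $P$ to a projective with the same character, and hence $\Phi P\cong P$. Condition (b) holds because $\mathsf s_i^2=1$. Condition (c) follows from Proposition 8(c) and right exactness of $S_i'$. Theorem B gives $S_i'S_i\cong\mathrm{id}$, and conjugating by $\sigma$ gives $S_iS_i'\cong\mathrm{id}$.

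An equivalence preserves graded composition multiplicities. So the linear map defined on simples by $\chi(L)\mapsto\chi(S_iL)$ sends $\chi(X)$ to $\chi(S_iX)$ for every $X\in{}_i\mathcal C$. This map agrees with $T_i$ on the characters of the indecomposable projectives. In each weight these characters are linearly independent and as numerous as the simples, so they span its domain. Thus $\chi(S_iX)=T_i\chi(X)$ for all $X$.

Since $T_i$ is multiplicative, the source and target of the surjection $\delta$ have the same character. So $\delta$ is an isomorphism, and $S_i$ is monoidal. The same holds for $S_i'$ by symmetry. ∎

### Part (2)

Call $\eta$ a *prefix weight* of $X\in\mathcal C(\beta)$ if $\mathrm{Res}_{\eta,\beta-\eta}X\ne0$.

**Lemma 9.** *Let $\theta$ be a real linear form on the root lattice with $\theta(\alpha_i)>0$. Suppose that $\theta\le0$ on the prefix weights of $X$. Then $X\in{}_i\mathcal C$, and $\theta s_i\le0$ on the prefix weights of $S_iX$.*

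*Proof.* The weight $\alpha_i$ is not a prefix weight of $X$, so $X\in{}_i\mathcal C$. We may assume $X\ne0$.

Choose a prefix weight $\eta$ of $Y=S_iX$ that maximizes $\theta s_i$. Since $\theta s_i(\alpha_i)<0$, the weight $\eta-\alpha_i$ is not a prefix weight of $Y$. Hence $\mathrm{Res}_{\eta,\eta'}Y$ is a nonzero module over $R_i(\eta)\otimes R_i(\eta')$, where $\eta'=s_i\beta-\eta$.

Adjunction gives a nonzero homogeneous map $R_i(\eta)\circ R_i(\eta')\to Y$. Applying the monoidal equivalence $S_i'$ shows that $s_i\eta$ is a prefix weight of $X$. So $\theta(s_i\eta)\le0$. ∎

**Lemma 10.** *With $i,j,h$ as in Theorem A(2), we have $(\mathsf s_i\mathsf s_j)^h=1$ on every $V_d$.*

*Proof.* If neither $d_i$ nor $d_j$ divides $d$, both involutions are trivial. If exactly one divides $d$, then one involution is trivial, and $h$ is even because $d_i\ne d_j$.

Suppose that both divide $d$. Put $m=a_{ij}a_{ji}$ and $t=\mathsf s_i\mathsf s_j$. The operator $t$ fixes pointwise the span $V'$ of the $p_{k,d}$ with $k\ne i,j$.

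If $m=0$, then $c_{ij}=c_{ji}=0$, and $t=-1$ on $V_d/V'$. So $(t-1)(t+1)=0$.

Otherwise we may assume that $a_{ji}=-1$. Then $Q_{ij}(u,v)$ is proportional to $u^m-\lambda v$ for some $\lambda\ne0$. Put $r=d/d_j$. Summing the relevant powers of the roots in $u$, and then in $v$, gives $c_{ij}=m\lambda^r$ and $c_{ji}=\lambda^{-r}$.

On the plane $V_d/V'$, the operator $t$ has determinant $1$ and trace $c_{ij}c_{ji}-2=m-2$. Hence
$$(t-1)\bigl(t^2-(m-2)t+1\bigr)=0.$$
For $m=1,2,3$, this polynomial divides $t^h-1$ in $\mathbb Z[t]$. ∎

**The composites are defined.** Let $X\in{}_J\mathcal C(\beta)$, and let $i_1,\dots,i_h$ alternate between $i$ and $j$. Put $\theta(\alpha_k)=1$ for $k\in J$, and $\theta(\alpha_k)=-\mathrm{ht}\,\beta$ for $k\notin J$. Every nonzero prefix weight of $X$ involves a vertex outside $J$, so $\theta\le0$ on the prefix weights of $X$.

For $r\le h$, the root $s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ is positive and supported on $J$. So $\theta s_{i_1}\cdots s_{i_{r-1}}$ is positive on $\alpha_{i_r}$. Applying Lemma 9 successively shows that $S_{i_h}\cdots S_{i_1}X$ is defined.

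**They are equivalences onto $\mathcal C_J$.** Call the two composites $\Sigma$ and $\bar\Sigma$. By Part (1) and the braid relation for $T_i$ and $T_j$, the modules $\Sigma X$ and $\bar\Sigma X$ have the same character. One lies in $\mathcal C_i$ and the other in $\mathcal C_j$. Membership in these categories depends only on the character, so both lie in $\mathcal C_J$.

By symmetry, the reversed composites $\Sigma'$ and $\bar\Sigma'$ of the functors $S'$ map $\mathcal C_J$ to ${}_J\mathcal C$. By Part (1), they are quasi-inverse to $\Sigma$ and $\bar\Sigma$.

**They are isomorphic.** The functor $\Phi=\bar\Sigma'\Sigma$ is a monoidal autoequivalence of ${}_J\mathcal C$, so it satisfies (c). It preserves characters, so it fixes each simple module and therefore each projective cover. This is (a). Condition (b) follows from Proposition 8(b) and Lemma 10.

Theorem B gives $\Phi\cong\mathrm{id}$. Hence $\Sigma\cong\bar\Sigma$. ∎
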